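# Quantum Fast Poisson Solver with a constant number of gates per qubit

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Quantum Poisson solvers store a $d$-dimensional grid with $N$ points per side in $d\log N$ qubits, but the known circuits spend a growing number of gates on each qubit. We give a circuit that applies the inverse of the finite-difference Dirichlet Laplacian, with constant normalization and error $\varepsilon$, using $O(d\log N+\log\varepsilon^{-1})$ gates. A further term $d(\log\log\varepsilon^{-1})^{O(1)}$ matters only when $\log\log\varepsilon^{-1}$ exceeds a power of $\log N$. For $\varepsilon\ge N^{-O(1)}$ the cost is $O(d\log N)$ in every dimension, and we prove a matching lower bound. In high dimension, the circuit Fourier transforms only a few randomly flagged axes and forms an unbiased estimate of the heat operator from them. In lower dimension, it transforms only a short window of each coordinate and obtains the remaining precision by sampling binary digits.

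## I. INTRODUCTION

Solving linear systems is among the most studied applications of quantum computing, beginning with the HHL algorithm [1]. The Poisson equation is its standard test case. The equation governs electrostatics, heat conduction and the pressure in incompressible flow, and its grid grows exponentially with the dimension $d$.

Cao et al. [2] gave a quantum solver whose cost is linear in $d$. Wang et al. [3] redesigned its arithmetic and obtained a modular circuit with $O(d\log^2\varepsilon^{-1})$ qubits and $O(d\log^3\varepsilon^{-1})$ gates, for a mesh with $N=\varepsilon^{-\Theta(1)}$. That circuit is repeated $O(\kappa)$ times, where $\kappa=\Theta(N^2)$ is the condition number. Later work introduced spectral discretizations [4,5] and multilevel preconditioning [6], and costed general linear solvers on this problem [7].

On the cube, the best asymptotic cost comes from the fast inversion method of Tong et al. [8]; see also Refs. [9–11]. It Fourier transforms every axis, computes the eigenvalue and rotates an ancilla by its reciprocal. The number of repetitions then depends on the right-hand side and is optimal for black-box input [8]. However, each repetition still needs $d$ Fourier transforms and $d$ eigenvalue evaluations at full precision. With fast arithmetic this takes $d\log(N/\varepsilon)$ gates times a power of $\log\log(N/\varepsilon)$.

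This remaining factor is hard to remove within that method. The exact Fourier transform reduces to integer multiplication [12], and it has a superlinear lower bound under a complexity assumption [13]. The linear-size approximate transform [14] belongs to the regime of errors inverse polynomial in the number of qubits, whereas the mesh calls for exponentially small errors. An $O(\log N)$ count for the inverse Laplacian is quoted in Ref. [15], but it takes that cost for the Fourier transform as given.

In this work we remove the factor and also make the precision enter additively. First, we show that only $O(\log^2(dN/\varepsilon))$ axes ever need a Fourier transform, while each of the others needs one adder. The estimator adapts the inverse-probability weighting of Horvitz and Thompson [16]. Secondly, we shorten the transforms by the overlap-save method of signal processing [17], with Taylor-expanded phases as in Ref. [18]. Thirdly, we replace long multiplications by reading random digits, an idea from exact random number generation [19,20]. All the digits are read at once by the multiselection circuit of Holmgren and Rothblum [21].

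Sec. II states the problem and the result. Sec. III constructs the circuit and analyzes its cost and error. Sec. IV proves the lower bound, and Sec. V concludes.

## II. OVERVIEW OF THE PROBLEM

We consider $-\nabla^2v=b$ on $(0,1)^d$ with zero boundary values. Central differences with mesh size $1/N$, where $N=2^n$, give $A_dv=b$ with

$$A_d=\sum_{i=1}^d I^{\otimes(i-1)}\otimes A\otimes I^{\otimes(d-i)},\qquad A=N^2\,\mathrm{tridiag}(-1,2,-1). \tag{1}$$

The matrix $A$ has size $N-1$. Its eigenvectors are $\sin(\pi jx/N)$ and its eigenvalues are $4N^2\sin^2(\pi j/2N)$, the smallest of which lies in $[8,\pi^2]$. Hence

$$G=8d\,A_d^{-1}\qquad\text{satisfies}\qquad 8/\pi^2\le\|G\|\le1. \tag{2}$$

Each coordinate is stored in binary in $n$ qubits. We let $G$ vanish on basis states having a zero coordinate.

As in Ref. [3], the elementary gates are CNOT, Toffoli and arbitrary single-qubit gates. A circuit $U$ *encodes* an operator $M$ with *scale* $\alpha$ and *error* $\varepsilon$ if $\|\alpha\langle0|U|0\rangle-M\|\le\varepsilon$, where $|0\rangle$ is the state of all ancillas [22]. Logarithms are to base two.

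**Theorem.** There is an absolute constant $c$ such that the following hold for all $d\ge1$, $N=2^n\ge2$ and $0<\varepsilon\le1/5$.

(i) $G$ can be encoded with scale 50 and error $\varepsilon$ by a circuit whose numbers of gates and qubits are

$$O\big(d\log N+\log\varepsilon^{-1}+d(\log\log\varepsilon^{-1})^c\big). \tag{3}$$

(ii) The same can be done with $O(d\log N+\log^c(dN/\varepsilon))$ Clifford+T gates.

(iii) If $N\ge4$, every circuit that encodes $G$ with error $1/5$, at any scale, has more than $d(n-1)/6$ gates.

In particular, the gate complexity is $\Theta(d\log N)$ whenever $N\ge4$ and $\varepsilon\ge N^{-O(1)}$.

We first remove the boundary by the usual odd extension [2,4]. Let $S$ be the cyclic shift on $\mathbb Z_{2N}$, and put $\Delta=2-S-S^{-1}$. The plane wave $e^{\mathrm i\theta x}$ has eigenvalue

$$\lambda(\theta)=4\sin^2(\theta/2).$$

The isometry $E|x\rangle=(|x\rangle-|2N-x\rangle)/\sqrt2$, for $0<x<N$, obeys $N^2\Delta E=EA$. It costs $O(n)$ gates: reject $x=0$, add a leading qubit in $|-\rangle$, and negate $x$ modulo $N$ under its control.

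The range of $E^{\otimes d}$ lies in the span $\mathcal V$ of the plane waves whose frequencies $\theta_1,\dots,\theta_d$ are all nonzero multiples of $\pi/N$ modulo $2\pi$. For these frequencies,

$$\lambda(\theta_i)\ge\gamma:=8/N^2.$$

Let $D$ be the sum of $\Delta$ over the $d$ axes. It is then enough to encode $d\gamma D^{-1}$ with small error on inputs from $\mathcal V$.

Next we write the inverse as an integral of the heat operator, as in Ref. [23]. Put

$$\Lambda=2\lceil\log(dN/\varepsilon)\rceil .$$

By decreasing $\varepsilon$ by a constant factor, we may assume that $\Lambda$ exceeds any fixed constant. Choose powers of two $\delta$ and $s_{\max}$ with $2^{-\Lambda-1}<d\gamma\delta\le2^{-\Lambda}$ and $\Lambda\le d\gamma s_{\max}<2\Lambda$. Define

$$\tilde G=d\gamma\delta\sum_{s}e^{-sD},\qquad s=0,\delta,2\delta,\dots,s_{\max}-\delta. \tag{4}$$

For an eigenvalue $X\ge d\gamma$, the infinite sum $\delta/(1-e^{-\delta X})$ lies in $[1/X,\,1/X+\delta]$. Truncation multiplies it by $1-e^{-s_{\max}X}$. Therefore $\tilde G$ is within $3\cdot2^{-\Lambda}$ of $d\gamma D^{-1}$ on $\mathcal V$.

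The time $s$ has $O(\Lambda)$ digits. Throughout, we write $t=d\gamma s$, so that $0\le t<2\Lambda$.

## III. DETAILS OF THE QUANTUM CIRCUIT

The circuit applies $E^{\otimes d}$, encodes $\tilde G$, and applies the adjoint of $E^{\otimes d}$. Sec. III A encodes $\tilde G$ in high dimension, and Secs. III B and III C cover all other dimensions. We use four building blocks.

*Arithmetic.* A Boolean circuit can be computed and uncomputed with a constant-factor overhead. Addition, comparison and Hamming weight have linear size. To *reject* a case means to set an ancilla in that case, so that its amplitude in the encoded block is zero.

*Fixed amplitudes.* Multiplying by a fixed number $a$ with $|a|\le1$, controlled on one qubit, takes $O(1)$ gates. Hence $a^y$ takes $O(r)$ gates for an $r$-digit integer $y\ge0$. Encodings on separate ancillas multiply, and any scale can be increased with one rotation.

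*Random choices.* To *draw* a variable means to prepare it in superposition and to undo the preparation at the end. The encoded operator is then the mean over that variable [22,24]. A fixed distribution on $K$ values costs $O(K)$ gates [25]. A geometric distribution on $\{0,\dots,2^r-1\}$ has independent digits and costs $O(r)$.

*Multiselection.* There is a Boolean circuit of size

$$O(R+q\log^3R) \tag{5}$$

that takes a string of $R$ bits and $q$ addresses, and outputs the $q$ addressed bits [21].

### A. AXIS SAMPLING

Suppose that $d\ge200\Lambda^2$. We flag each axis with a probability that grows with its frequency, and we determine the frequencies of the flagged axes only.

Put $\eta=1/(200\Lambda)$. For a given time $s$, let $W$ be the least power of two with $W\ge2$ and $W^2\ge s/\eta$. Let $\rho=\min\{1,s/(4\eta)\}$. Then

$$s/\eta\le\rho W^2\le4s/\eta,\qquad W\le N, \tag{6}$$

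where the last inequality uses $s<\Lambda N^2/(4d)$. These parameters are computed once and shared by all axes.

Each axis receives a coin and a test. The coin is a qubit that equals 1 with probability $\rho=\sin^2\varphi$. All $d$ coins are made together by Hamming weight phasing [26]. We apply Hadamard gates to $d$ fresh qubits, multiply by $e^{2\mathrm i\varphi h}$, where $h$ is their Hamming weight, and apply Hadamard gates again. With $\varphi$ computed to accuracy $2^{-2\Lambda}$, this costs $O(d)+\Lambda^{O(1)}$ gates and has error $O(2^{-\Lambda})$.

For the test, we prepare a uniform $n$-qubit register $z$, add $z\bmod W$ to the coordinate, and apply Hadamard gates to $z$. A plane wave is left unchanged, and $z$ returns to zero with probability

$$\Phi_W(\theta)=\Big|\frac1W\sum_{z=0}^{W-1}e^{\mathrm i z\theta}\Big|^2 .$$

An axis is *flagged* if its coin is 1 and its register $z$ is nonzero. Thus, given $s$ and a plane wave, the axes are flagged independently with probabilities

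$$p(\theta_i)=\rho\,[1-\Phi_W(\theta_i)].$$

Let $F$ be the number of flagged axes, and define

$$Z=\prod_{i\ \mathrm{flagged}}\big(1-r(\theta_i)\big),\qquad r(\theta)=\frac{1-e^{-s\lambda(\theta)}}{p(\theta)}. \tag{7}$$

For $s=0$ nothing is flagged and $Z=1$. By independence,

$$\mathbb E Z=\prod_{i=1}^d\big(1-p(\theta_i)r(\theta_i)\big)=\exp\Big(-s\sum_i\lambda(\theta_i)\Big). \tag{8}$$

So $Z$ is an unbiased estimate of the eigenvalue of $e^{-sD}$, although it ignores every unflagged axis.

Appendix A shows that, for $s>0$ and all frequencies occurring in $\mathcal V$,

$$\eta\le r(\theta)\le\tfrac32,\qquad p(\theta)\ge\frac{\gamma s}{24\eta}. \tag{9}$$

It follows that $|Z|\le e^{-\eta F}$ and $\mathbb EF\ge t/(24\eta)$. We now set $Z$ to zero in two cases, and call the result $Z'$.

1. If $F>F_*:=200\Lambda^2$. In this case $|Z|\le e^{-\Lambda}$.
2. If $t\ge1$ and $F<t/(48\eta)$. By the Chernoff bound, this case has probability at most $e^{-\mathbb EF/8}\le e^{-\Lambda}$.

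Consequently,

$$|\mathbb EZ'-\mathbb EZ|\le2e^{-\Lambda},\qquad |Z'|\le e^{(1-t)/48}. \tag{10}$$

The decay in $t$ comes from the Dirichlet condition, and it keeps the scale constant.

The full circuit has four steps.

1. Draw $s$ with probability proportional to $e^{-t/48}$, and compute the flags.
2. Move the flagged coordinates into $F_*$ work registers. Appendix B does this with $O(dn)+\Lambda^{O(1)}$ gates.
3. Fourier transform the work registers. Compute $Z'e^{(t-1)/48}\in[-1,1]$ to accuracy $2^{-\Lambda}$, and apply it as an amplitude.
4. Undo the transforms, the move, the flags and the preparation of $s$.

In step 3 there are $O(\Lambda^2)$ registers of $n+1$ qubits. By Eq. (9), all denominators are at least $2^{-O(\Lambda)}$. Ordinary arithmetic therefore takes $\Lambda^{O(1)}$ gates.

Every plane wave is an eigenvector of the encoded block. By Eqs. (4), (8) and (10), the circuit encodes $\tilde G$ on $\mathcal V$ with error $O(\Lambda2^{-\Lambda})$ and scale

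$$d\gamma\delta\sum_se^{(1-t)/48}\le e^{1/48}(48+2^{-\Lambda})<50 .$$

In summary, axis sampling costs $O(dn)+\Lambda^{O(1)}$ gates. We fix a constant $c_1\ge3$ such that this is $O(dn)$ for $d\ge\Lambda^{c_1}$.

### B. SHORT FOURIER TRANSFORM

Now suppose that $d<\Lambda^{c_1}$, and put

$$w=\lceil\log^5\Lambda\rceil .$$

Then $2^w$ exceeds any fixed power of $d\Lambda$. We draw $s$ with probability proportional to $e^{-t}$. Since $d\gamma\delta\sum_se^{-t}\le1+2^{-\Lambda}$, it remains to encode $e^te^{-sD}$ on $\mathcal V$ with a constant scale independent of $s$.

Let $n'$ be the least multiple of $w$ that is at least $\max\{5w,n+1\}$. We extend each coordinate to $n'$ qubits by adding leading qubits in $|+\rangle$, and project them back onto $|+\rangle$ at the end. This preserves the frequency of every plane wave, so we keep the notation $S,\Delta,D,\mathcal V$.

Let $m$ be the least element of $\{5w,6w,\dots,n'\}$ with $s<4^m2^{-3w}$, or $m=n'$ if there is none. It is determined by the leading digit of $s$ and costs $O(\Lambda)$ gates. In this subsection and the next,

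$$W=2^m,\qquad\tau=s/W^2 .$$

The definitions give

$$\tau<2^w;\qquad \tau\ge2^{-5w}\ \text{ if }m>5w;\qquad \tau<2^{-3w}\text{ and }t\le1\ \text{ if }m<n'. \tag{11}$$

The last statement uses $W\le N$ for $m<n'$.

**Cutting an axis into blocks.** We have $e^{-s\Delta}=\mathbb E\,S^z$, where $z$ is the difference of two independent Poisson variables of mean $s$. Let $C_s$ be the same mean with $S$ replaced by the cyclic shift within each block of $W$ consecutive points. Thus $C_s$ is the heat operator on the lowest $m$ qubits.

Put $M=2^{-w}W$, and let $\Pi$ project onto the points with $M\le x\bmod W<W-M$. For $|z|\le M$, the two kinds of shift by $z$ agree when followed by $\Pi$.

If $m<n'$, take $u=2^{w/2}/M\le1$. Then $\mathbb Ee^{uz}=e^{2s(\cosh u-1)}\le e^{2su^2}\le e^2$, and so

$$\Pr(|z|>M)\le2e^{2-2^{w/2}}\le2^{-\Lambda}.$$

Hence $\|\Pi(C_s-e^{-s\Delta})\|\le2^{1-\Lambda}$. If $m=n'$, this difference is zero.

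For a uniform offset $o\in\mathbb Z_{2^{n'}}$, the mean of $S^{-o}\Pi S^o$ is exactly $(1-2^{1-w})I$. Therefore

$$\big\|\mathbb E_o\,S^{-o}\Pi C_sS^o-(1-2^{1-w})e^{-s\Delta}\big\|\le2^{1-\Lambda}, \tag{12}$$

with no error for $m=n'$. We use an independent offset on each axis. The scale grows by $(1-2^{1-w})^{-d}\le1.01$. By Eq. (11), the error after multiplication by $e^t$ is $O(d2^{-\Lambda})$.

**Discarding high frequencies.** It remains to encode $e^tC_s^{\otimes d}$. Let $|e_k\rangle$ be the normalized plane wave of frequency $2\pi k/W$ on a block, with $-W/2\le k<W/2$. The product of the waves with indices $\mathbf k=(k_1,\dots,k_d)$ has eigenvalue $e^{-Y(\mathbf k)}$, where

$$Y(\mathbf k)=\tau\mu(\mathbf k)-t,\qquad \mu(\mathbf k)=W^2\sum_{i=1}^d\lambda(2\pi k_i/W). \tag{13}$$

Only modes with $Y\ge-1$ occur. For $m<n'$ this follows from $t\le1$. For $m=n'$, the shifted input still lies in $\mathcal V$, where $Y\ge0$.

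If $m=5w$, we retain all modes. If $m>5w$, we retain only those with $|k_i|<2^{3w}$ for all $i$. Since $\mu(\mathbf k)\ge16\sum_ik_i^2$, Eq. (11) gives $Y\ge16\cdot2^w-2\Lambda\ge\Lambda$ for a discarded mode. Discarding therefore causes an error of at most $e^{-\Lambda}$.

**Transforming a window.** Write $x\bmod W=2^{m-5w}y+v$. The *window* $y$ has $5w$ digits and the remainder $v$ has $m-5w$ digits. With $\mathcal F$ the Fourier transform on $5w$ qubits,

$$|e_k\rangle=\mathcal F|k\bmod2^{5w}\rangle\otimes\sum_v\frac{e^{2\pi\mathrm ikv/W}}{2^{(m-5w)/2}}|v\rangle .$$

A retained $k$ is determined by $k\bmod2^{5w}$. So for any function $a$ supported on the retained modes,

$$\sum_{\mathbf k}a(\mathbf k)|e_{\mathbf k}\rangle\langle e_{\mathbf k}|=\mathcal F^{\otimes d}\,T\,\big(\mathrm{diag}(a)\otimes P_+\big)\,T^\dagger\,\mathcal F^{\dagger\otimes d}. \tag{14}$$

Here $P_+$ projects all remainder qubits onto $|+\rangle$, and

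$$T=\exp\Big(2\pi\mathrm i\sum_ik_iv_i/W\Big) \tag{15}$$

is needed only for retained $\mathbf k$.

The window has at most $n'/w$ possible positions. Swapping it into a work register under the control of $m$ thus costs $O(n')$ gates per axis. The offsets and the projections $\Pi$ and $P_+$ have the same cost, and $\mathcal F$ costs $O(w^2)$.

In summary, $O(d(n+w^2)+\Lambda)$ gates reduce the problem to the diagonal operators $T$, $T^\dagger$ and $\mathrm{diag}(a)$. We need $a$ to be bounded by a constant and to equal $e^{-Y}$ on the retained modes with $Y\ge-1$.

### C. CONTROLLED ROTATION

These diagonal operators must be accurate to about $\Lambda$ digits, but we cannot afford to multiply numbers of that length. We describe a module that exponentiates small quantities by reading a few of their digits. The registers it reads have total length $R=O(dn'+\Lambda)$, so $\log R=O(\log\Lambda)$.

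Call a function $f$ of the registers a *$q$-probe mean* if it is the exact mean amplitude of a procedure of the following form.

1. Draw some random variables, and compute $q$ addresses from them and from $m$.
2. Read the addressed bits.
3. Apply an amplitude of modulus at most one, depending on these bits, the random variables and $m$.

Steps 1 and 3 may use $O(q\log^2\Lambda)$ gates. Reading is not charged yet.

The basic example is a fraction $f=\sum_{\ell\ge1}2^{-\ell}f_\ell$ with $O(\Lambda)$ digits, stored at a position that may depend on $m$. Draw $\ell\le2^r$ geometrically, where $2^r=O(\Lambda)$ covers all the digits. Read $f_\ell$ and apply the amplitude $(1-2^{-2^r})f_\ell$. The mean is $f$, so a fraction is a 1-probe mean. A stored sign is one as well.

Products are obtained by independent draws, and their probe counts add. We can also average over the axes. Let $d'<2d$ be the least power of two with $d'\ge d$. Draw $i\in\{1,\dots,d'\}$ uniformly, and use amplitude zero if $i>d$.

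**Exponential module.** Suppose that

$$Q=\sum_lc_lf_l,\qquad |c_l|\le2^{-q_l\log^4\Lambda}, \tag{16}$$

where there are $O(\log\Lambda)$ terms, each $c_l$ is a fixed complex number, and $f_l$ is a $q_l$-probe mean with $q_l\ge1$. We claim that $e^Q$ can be encoded with scale $1.01$ and error $O(\Lambda2^{-\Lambda})$ using $O(R+\Lambda)$ gates.

To prove this, truncate the Taylor series of $e^{c_lf_l}$ at degree

$$J_l=\big\lfloor\Lambda/(q_l\log^4\Lambda)\big\rfloor .$$

The remainder is at most $2|c_l|^{J_l+1}\le2^{1-\Lambda}$. Draw $j_l\le J_l$ with probability proportional to $|c_l|^{j_l}/j_l!$. Run $J_l$ independent copies of the procedure for $f_l$. Apply the amplitudes of the first $j_l$ copies, together with the phase $(c_l/|c_l|)^{j_l}$.

This encodes the product of the truncated series with scale at most $\exp\sum_l|c_l|\le1.01$. The total number of probes is

$$\sum_lJ_lq_l=O(\Lambda/\log^3\Lambda).$$

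All addresses are known before any bit is read. A single multiselection therefore reads them with $O(R+\Lambda)$ gates, by Eq. (5). The other steps cost $O(\Lambda)$, which proves the claim.

Note that a term with $O(1)$ probes and a coefficient of at most $2^{-w}$ always satisfies Eq. (16).

**The phase $T$.** For $m=5w$ it is the identity. Otherwise put $\bar k_i=2^{-3w}k_i$ and $\bar v_i=2^{5w-m}v_i$, and store $\bar k_i$ as a sign and a fraction. Then

$$T=\exp\Big(2\pi\mathrm i\,d'2^{-2w}\cdot\frac1{d'}\sum_i\bar k_i\bar v_i\Big).$$

The average is a 3-probe mean, and its coefficient has modulus below $2^{-w}$. So the module encodes $T$, and likewise $T^\dagger$.

**The amplitude $e^{-Y}$.** Appendix C constructs a binary approximation $\tilde\mu\in[0,2^{17w})$ to $\mu(\mathbf k)$. It has $O(w^3)$ digits and is computed with $dw^{O(1)}$ gates. Moreover, $\tau(\mu-\tilde\mu)$ has the form (16) up to an error $2^{-\Lambda}$. The construction has five cases according to $m$. We run each under a control and give them the same scale.

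Split the two long numbers as

$$\tau=\tau_0+2^{-18w}\tau_1,\qquad \gamma s=\sigma_0+2^{-2w}\sigma_1,$$

where $\tau_0,\sigma_0$ are the truncations and $\tau_1,\sigma_1\in[0,1)$. Since $W$ and $\gamma$ are powers of two, all four numbers consist of digits of $s$. The numbers $\tau_0$ and $\sigma_0$ have $O(w)$ digits, and Eq. (5) extracts them with $O(\Lambda)$ gates.

Put $Y_0=\tau_0\tilde\mu-d\sigma_0$, which we compute exactly with $w^{O(1)}$ gates. Then

$$Y-Y_0=2^{-w}\tau_1\,(2^{-17w}\tilde\mu)+\tau(\mu-\tilde\mu)-d2^{-2w}\sigma_1. \tag{17}$$

The right-hand side has the form (16), up to $2^{-\Lambda}$, and its modulus is at most one. So the module encodes $e^{-(Y-Y_0)}$.

We reject if $\mathbf k$ is not retained or if $Y_0+2<0$. Otherwise we apply $e^{-(Y_0+2)}$, using one fixed amplitude for each digit of $Y_0+2$. The resulting function $a$ is bounded by $e^3$. It equals $e^{-Y}$ on every retained mode with $Y\ge-1$, since such a mode has $Y_0\ge-2$.

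In summary, $a$ is encoded with scale $1.01e^2$ and error $O(\Lambda2^{-\Lambda})$. The three diagonal operators together cost $O(d(n+w^{O(1)})+\Lambda)$ gates.

### D. ALGORITHM COMPLEXITY AND ERROR ANALYSIS

Table 1 collects the costs. The number of ancillas is at most three times the number of gates.

Tab. 1. Elementary gates used by each module, including uncomputation.

| Regime | Module | Gates |
|---|---|---|
| All $d$ | Odd extension and time register | $O(dn+\Lambda)$ |
| $d\ge\Lambda^{c_1}$ | Flags and moving the flagged axes | $O(dn)+\Lambda^{O(1)}$ |
| | Fourier transforms and rotation | $\Lambda^{O(1)}$ |
| $d<\Lambda^{c_1}$ | Offsets, windows and projections | $O(d(n+w)+\Lambda)$ |
| | Short transforms and leading rotation | $dw^{O(1)}+O(\Lambda)$ |
| | Three exponential modules | $O(d(n+w)+\Lambda)$ |

In the first regime the total is $O(dn)$ and the scale is below 50.

In the second regime $\log d=O(\log\Lambda)$, so $\Lambda=O(n+\log\varepsilon^{-1})$. It follows that $w^{O(1)}=O(n+(\log\log\varepsilon^{-1})^c)$ for a suitable constant $c$, and the total is bounded by Eq. (3). The scale is at most $1.01^5e^2<8$.

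In both regimes we raise the scale to 50. The errors add up to $O((d+\Lambda)2^{-\Lambda})$. This is below $\varepsilon$, because $2^{-\Lambda}\le(\varepsilon/dN)^2$ and $\Lambda$ is large. This proves part (i) of the Theorem.

In the first regime, all but $\Lambda^{O(1)}$ gates are Hadamard, NOT, CNOT or Toffoli gates. In the second regime, the whole circuit has $\Lambda^{O(1)}$ gates. Approximating each remaining gate to accuracy $2^{-2\Lambda}$ by the Solovay–Kitaev theorem [27] proves part (ii).

We now turn to the solution state. Suppose that a circuit with $T_b$ gates prepares $|b\rangle$, and let $\xi=\|G|b\rangle\|$. Since $\|D\|\le4d$, we have $\xi\ge2/N^2$.

We encode $G$ with error $\varepsilon/N^2\le\varepsilon\xi/2$, which leaves the bound (3) unchanged. On success, the normalized output is within $\varepsilon$ of $A_d^{-1}|b\rangle/\|A_d^{-1}|b\rangle\|$. The success amplitude is at least $\xi/100$. Amplitude amplification [28] therefore needs $O(1/\xi)$ rounds in expectation.

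For the mesh $N=\varepsilon^{-\Theta(1)}$ of Ref. [3], the solver uses

$$O(d\log\varepsilon^{-1})\ \text{qubits}\qquad\text{and}\qquad O\big(\xi^{-1}(T_b+d\log\varepsilon^{-1})\big)\ \text{gates}, \tag{18}$$

apart from the workspace for preparing $|b\rangle$. Here $\xi^{-1}=O(\kappa)$. The corresponding bounds of Ref. [3], which omit $T_b$, are $O(d\log^2\varepsilon^{-1})$ and $O(\kappa d\log^3\varepsilon^{-1})$.

The replacement of $\kappa$ by $\xi^{-1}$ is due to Ref. [8]; our improvement is in the cost of each round. Compared with fast inversion using fast arithmetic, the gain on this mesh is a power of $\log\log N$, and it reaches the lower bound of Sec. IV. At higher precision the gain is larger, because the product $d\log\varepsilon^{-1}$ no longer appears.

## IV. OPTIMALITY OF THE CIRCUIT

We prove part (iii) by showing that a constant fraction of the data qubits must be touched. Let $N\ge4$, and let $B$ be the block of a circuit with $\|\alpha B-G\|\le1/5$.

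Suppose that at least $d/2$ axes contain a qubit, other than the most significant one, on which no gate acts. Choose one such qubit on each of these axes. Let $P$ be the product of the Pauli $Z$ operators on the chosen qubits, so that $P$ commutes with $B$.

Let $\psi$ be the normalized lowest eigenvector of $A_d$, and put $g=\|G\psi\|\ge8/\pi^2$. Then

$$\|GP\psi\|\ge\|\alpha BP\psi\|-\tfrac15=\|\alpha B\psi\|-\tfrac15\ge g-\tfrac25. \tag{19}$$

On a chosen axis, $P$ multiplies $\sin(\pi x/N)$ by a sign $\chi(x)$ that has period $N/2$ and mean zero. Pairing $x$ with $x+N/2$ gives

$$\sum_{x=0}^{N-1}\chi(x)\sin^2(\pi x/N)=\sum_{x=0}^{N/2-1}\chi(x)=0 .$$

The new factor is thus orthogonal to the lowest eigenvector of $A$. The second eigenvalue of $A$ is $4\cos^2(\pi/2N)>3$ times the first. Hence $P\psi$ is supported on eigenvalues of $A_d$ that are at least twice the lowest, and $\|GP\psi\|\le g/2$.

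With Eq. (19), this gives $g\le4/5$, contradicting $g\ge8/\pi^2$. So on more than $d/2$ axes, all of the $n-1$ lower qubits are touched. A gate touches at most three qubits, which proves part (iii).

## V. CONCLUSIONS

We have shown that the inverse Dirichlet Laplacian on the cube can be encoded with $\Theta(d\log N)$ gates, in every dimension and at any error polynomially small in $N$. Up to a constant factor, this is the cost of touching each data qubit once. Over a much wider range of errors, precision adds only $O(\log\varepsilon^{-1})$ gates in total.

The results are asymptotic. The thresholds in the construction are large, and we have not simulated the circuits or shown a saving at practical sizes. The lower bound concerns the encoding of $G$, and it does not show that the precision terms in Eq. (3) are necessary. In fixed dimension our linear bound uses arbitrary single-qubit rotations, and whether it holds for a finite gate set remains open.

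## APPENDIX

### A. Bounds on the sampling weights

We prove Eq. (9). Write $\lambda=\lambda(\theta)$ and $y=W^2\lambda/16$, where $W\ge2$ is a power of two. The geometric sum factors, and the double-angle formula gives a second identity:

$$\Phi_W=\prod_{2^j<W}\Big(1-\frac{\lambda(2^j\theta)}4\Big),\qquad \lambda(2^j\theta)=4^j\lambda\,\Phi_{2^j}.$$

Summing the terms of the product gives $1-\Phi_W\le W^2\lambda/12$. Keeping only its last factor gives $1-\Phi_W\ge y\Phi_{W/2}\ge y\Phi_W$. Hence

$$\frac y{1+y}\le1-\Phi_W\le\min\Big\{1,\frac{W^2\lambda}{12}\Big\}. \tag{A.1}$$

*Upper bound on $r$.* If $\rho=1$, then

$$r\le(1-e^{-s\lambda})(1+1/y)\le1+16s/W^2\le1+16\eta .$$

If $\rho<1$, then $W=2$ and $p=\rho\lambda/4$, so $r\le4s/\rho=16\eta$. In both cases $r\le3/2$.

*Lower bound on $r$.* Eqs. (6) and (A.1) give $p\le\min\{1,s\lambda\}/(3\eta)$. Since $1-e^{-s\lambda}\ge\frac12\min\{1,s\lambda\}$, we get $r\ge\eta$.

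*Lower bound on $p$.* We have $y\ge W^2\gamma/16$, and $W^2\gamma/16\le1/2$ because $W\le N$. The left side of Eq. (A.1) increases with $y$. Therefore $p\ge\rho W^2\gamma/24\ge\gamma s/(24\eta)$.

### B. Moving the flagged axes

We may assume $F\le F_*$, since otherwise the amplitude is zero.

First we list the flagged axes. Cut the $d$ flags into groups of $\beta=F_*\Lambda$ bits, and take the OR of each group. Scan the groups while keeping a list of the nonempty ones. One step costs $O(F_*\log d)=O(\beta)$ gates, so the scan costs $O(d+\beta)$.

One multiselection then reads the listed groups, which contain at most $F_*\beta$ flags. A scan of these flags gives the distinct indices $i_1,\dots,i_F$. The cost so far is $O(d)+\Lambda^{O(1)}$.

Next let $y_1,\dots,y_{F_*}$ be work registers in the zero state. A multiselection on the $d(n+1)$ data qubits performs

$$y_f\leftarrow y_f\oplus x_{i_f}\qquad(f\le F)$$

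with $O(dn)+\Lambda^{O(1)}$ gates. For a fixed list, this is a product of CNOT gates. Conjugating it by Hadamard gates on all data and work qubits reverses each CNOT, and so performs $x_{i_f}\leftarrow x_{i_f}\oplus y_f$. The two operations in sequence move each flagged coordinate into its work register and leave zero behind.

### C. Short approximation of the eigenvalues

Put $\bar\tau=2^{-w}\tau$, which is a fraction by Eq. (11).

**C.1. Long blocks, $m\ge9w$.** The cosine series gives

$$\mu=\sum_{j\ge0}g_jW^{-2j}\sum_ik_i^{2j+2},\qquad g_j=\frac{2(-1)^j(2\pi)^{2j+2}}{(2j+2)!},\qquad|g_j|\le2^8 .$$

Let $\tilde g_0$ be $g_0=4\pi^2$ truncated to $9w$ fractional digits, and put $\tilde\mu=\tilde g_0\sum_ik_i^2$. This number has $O(w)$ digits and is less than $2^{17w}$.

The term $j=0$ of $\tau(\mu-\tilde\mu)$ is $(g_0-\tilde g_0)d'2^{7w}$ times the 3-probe mean $\bar\tau\sum_i\bar k_i^2/d'$. Its coefficient is at most $2^{-w}$.

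The term $j\ge1$ equals

$$\big(g_jd'2^{7w-12wj}\big)\cdot2^{-2j(m-9w)}\,\bar\tau\,\frac1{d'}\sum_i\bar k_i^{2j+2}. \tag{C.1}$$

The coefficient in parentheses has modulus at most $2^{-4wj}$. Group these terms by $2^l\le j<2^{l+1}$, for $0\le l\le\log\Lambda$. The omitted terms have $j>\Lambda$ and sum to less than $2^{-\Lambda}$.

Within a group, draw $j$ in proportion to the modulus of its coefficient, and draw an axis $i$. Read one digit of $\bar\tau$ and $2j+2$ independently chosen digits of $|\bar k_i|$. Apply their amplitudes, the sign $(-1)^j$ and the amplitude $2^{-2j(m-9w)}$. The last exponent costs $O(\log^2\Lambda)$ gates to compute.

Each group is therefore a mean with at most $5\cdot2^l$ probes, times a coefficient of at most $2^{-w2^l}$. Since $w\ge5\log^4\Lambda$, Eq. (16) holds.

**C.2. Short blocks, $m\in\{5w,6w,7w,8w\}$.** Fix one of these four values. Let $k^{(h)}$, for $0\le h<m$, be the binary digits of $k\bmod W$, and put $\omega_h=e^{2\pi\mathrm i2^h/W}$.

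Obtain $\tilde\omega_h$ by truncating the real and imaginary parts of $\omega_h$ toward zero at $w^2$ fractional digits. Then $|\tilde\omega_h|\le1$ and $|\omega_h-\tilde\omega_h|\le2^{1-w^2}$. Define

$$\zeta(k)=\prod_h\omega_h^{k^{(h)}}=e^{2\pi\mathrm ik/W},\qquad\tilde\zeta(k)=\prod_h\tilde\omega_h^{k^{(h)}},\qquad\tilde\mu=W^2\sum_i\big(2-2\,\mathrm{Re}\,\tilde\zeta(k_i)\big).$$

The number $\tilde\mu$ lies in $[0,2^{17w})$, has $O(w^3)$ digits, and is computed exactly with $dw^{O(1)}$ gates. The difference of the two products telescopes:

$$\zeta(k)-\tilde\zeta(k)=\sum_{h<m}k^{(h)}(\omega_h-\tilde\omega_h)\prod_{h'<h}\omega_{h'}^{k^{(h')}}\prod_{h'>h}\tilde\omega_{h'}^{k^{(h')}}. \tag{C.2}$$

Draw an axis $i$, a uniform index $h$, and a fair bit that selects complex conjugation. Read one digit of $\bar\tau$ and all $m$ digits of $k_i\bmod W$. Apply the amplitude for $\bar\tau$, and apply the $h$th summand of Eq. (C.2), or its conjugate, multiplied by $2^{w^2-1}$. This summand is a product of $m$ amplitudes, each chosen from a fixed set of constant size.

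Thus $\tau(\mu-\tilde\mu)$ is an $(m+1)$-probe mean times a coefficient of modulus

$$2^w\cdot2W^2d'm\cdot2^{1-w^2}\le2^{-w^2/2}.$$

Since $w^2/2\ge9w\log^4\Lambda$, Eq. (16) holds in this case too.
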